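\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\title[One Cut Suffices]{One Cut Suffices: A Short Disproof of the Generalized Nash-Williams Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A folklore extension of Nash-Williams' Conjecture predicted that minimum degree $\big(1-\frac1{q+1}\big)n$ forces a $K_q$-decomposition in large $K_q$-divisible graphs on $n$ vertices. In 2025, Delcourt, Henderson, Lesgourgues, and Postle refuted this for every $q\ge4$, and showed that as $q\to\infty$ the denominator is too small by a factor of at least $\frac{1+\sqrt2}{2}-o(1)$. Their proof treats $q=4$, $q=5$, and $q\ge6$ separately. We prove both results with no case distinction, using one construction, the join of two regular graphs, and one inequality, namely $(k-1)(k-2)\ge0$ for integers $k$. The argument also gives a closed-form lower bound on the fractional $K_q$-decomposition threshold for every $q$.
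\end{abstract}

\maketitle

\section{Introduction}

Steiner triple systems, and more generally block designs of index one, are partitions of the edges of a complete graph into cliques of equal size. For an arbitrary graph $G$, a partition of $E(G)$ into copies of $K_q$ is called a \emph{$K_q$-decomposition}. It can exist only if $G$ is \emph{$K_q$-divisible}, meaning that $\binom q2$ divides $e(G)$ and $q-1$ divides every degree. For complete graphs there is no further obstruction when $q=3$, as Kirkman~\cite{K47} showed in 1847, and none for any fixed $q$ once the graph is large, as Wilson~\cite{W75} showed in the 1970s.

In 1970, Nash-Williams~\cite{NW70} conjectured that Kirkman's theorem extends to all large $K_3$-divisible graphs with $n$ vertices and minimum degree at least $3n/4$. An example of Graham, appended to~\cite{NW70}, shows that $3/4$ cannot be lowered, and in 2026 Delcourt and Postle~\cite{DP26} proved the conjecture. The analogue for larger cliques goes back at least to the 1991 thesis of Gustavsson~\cite{G91}.

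\begin{conj}[Folklore]\label{conj:folklore}
Let $q\ge4$ and let $n$ be sufficiently large. Every $K_q$-divisible graph $G$ on $n$ vertices with $\delta(G)\ge\big(1-\frac1{q+1}\big)n$ has a $K_q$-decomposition.
\end{conj}

A \emph{fractional $K_q$-decomposition} gives each copy of $K_q$ in $G$ a nonnegative weight so that the copies through any one edge have total weight $1$. A graph without one certainly has no $K_q$-decomposition. In 2019, Glock, K\"uhn, Lo, Montgomery, and Osthus~\cite{GKLMO19} proved that the fractional and integral problems have the same asymptotic minimum degree threshold, and Montgomery~\cite{M19} bounded this threshold above by $1-\frac1{100q}$. In 2025, however, Delcourt, Henderson, Lesgourgues, and Postle~\cite{DHLP25} refuted Conjecture~\ref{conj:folklore} with the following two theorems.

\begin{thm}[{\cite[Theorem 1.3]{DHLP25}}]\label{thm:existence}
Let $q\ge4$ be an integer. For some $c>1$, infinitely many $K_q$-divisible graphs $G$ satisfy $\delta(G)\ge\big(1-\frac1{c(q+1)}\big)v(G)$ and have no fractional $K_q$-decomposition.
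\end{thm}

\begin{thm}[{\cite[Theorem 1.4]{DHLP25}}]\label{thm:asymptotic}
Fix $c$ with $1<c<\frac{1+\sqrt2}{2}$. For all sufficiently large $q$, the conclusion of Theorem~\ref{thm:existence} holds with this $c$.
\end{thm}

The proof in~\cite{DHLP25}, which is the only earlier one we know, uses three constructions. For $q\ge6$ it joins many copies of a regular graph and applies the pigeonhole principle. For $q=5$ and for $q=4$ it adds a smaller part, sorts the edges and cliques into types, and solves a different system of linear inequalities in each case. A separate estimate handles large $q$, and a blow-up argument supplies divisibility.

We replace all of these steps with a single double count across a single cut. It yields the following statement, which contains both theorems.

\begin{thm}\label{thm:main}
Let $q\ge3$ be an integer and put
\[
\gamma_q:=\frac{\binom q2}{\Big(1+\sqrt{\binom{q-1}2}\,\Big)^2}.
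\]
For every $\gamma<\gamma_q$, infinitely many regular $K_q$-divisible graphs $G$ satisfy $\delta(G)\ge\gamma\, v(G)$ and have no fractional $K_q$-decomposition.
\end{thm}

Here $\gamma_3=3/4$, which is optimal by~\cite{DP26}. For $q=4$ we recover the constant of~\cite{DHLP25}, and for $q=5$ the limiting value of $c$ rises from $\frac{25}{24}\approx1.0417$ to $\frac{9+4\sqrt6}{18}\approx1.0443$. Remark~\ref{rem:compare} gives the comparison for all $q$. We do not know whether $\gamma_q$ is the true threshold for any $q\ge4$.

Both ingredients have precedents. The join of two regular graphs of equal order is the general form of Graham's example (see~\cite{DP26}), and for $q=3$ our Lemma~\ref{lem:cut} is the usual cut condition for triangle decompositions (see~\cite{dVDG16}). The discovery that regular joins can beat $1-\frac1{q+1}$, and the use of parts of unequal size, are due to~\cite{DHLP25}. Summing a product of two consecutive integers over the blocks of a design is a standard form of the variance method; see Stinson~\cite{S82} and Cameron and Soicher~\cite{CS07}. For point processes the same principle is known as Yamada's condition~\cite{Y61}. Our contribution is to apply it to one unbalanced cut, after which no further structure is needed on either side.

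\subsection{The \texorpdfstring{$q$}{q}-partite version}

Let $G$ be a $q$-partite graph that is \emph{balanced}, in that its $q$ classes have equal size. Write $\hat\delta(G)$ for the least number of neighbors that a vertex has in a class other than its own. Call $G$ \emph{partite-$K_q$-divisible} if each vertex has equally many neighbors in all classes other than its own. The partite analogue of Conjecture~\ref{conj:folklore} was also refuted in~\cite{DHLP25}, by means of a product construction of Montgomery~\cite{M17} from 2017. Our inequality applies directly to that product, so we obtain this result too.

\begin{thm}[{\cite[Theorem 1.7]{DHLP25}}]\label{thm:partite}
Let $q\ge4$ be an integer. For some $c>1$, infinitely many balanced partite-$K_q$-divisible $q$-partite graphs $G$ satisfy $\hat\delta(G)\ge\big(1-\frac1{c(q+1)}\big)\frac{v(G)}q$ and have no fractional $K_q$-decomposition.
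\end{thm}

\subsection{Outline of Paper}

Section~\ref{ss:reduce} deduces Theorems~\ref{thm:existence} and~\ref{thm:asymptotic} from Theorem~\ref{thm:main}. Section~\ref{ss:intuition} motivates the construction and is not needed for the proofs. Section~\ref{s:construction} proves Theorems~\ref{thm:main} and~\ref{thm:partite}. No proof relies on a cited result.

\section{Proof Overview}

\subsection{Reducing both theorems to one formula}\label{ss:reduce}

Throughout, $q\ge3$ and $t:=\sqrt{\binom{q-1}2}$. As $t$ is the geometric mean of $\frac{q-1}2$ and $q-2$, we have $1\le\frac{q-1}2\le t\le q-2$. Since $\binom q2=t^2+q-1$, it follows that
\begin{equation}\label{eq:range}
t(1+t)<\binom q2<(1+t)^2.
\end{equation}

\begin{proof}[Proof of Theorems~\ref{thm:existence} and~\ref{thm:asymptotic} from Theorem~\ref{thm:main}]
By~\eqref{eq:range} we have $\gamma_q<1$, so we may write $\gamma_q=1-\frac1{c_q(q+1)}$ with $c_q>0$. Theorem~\ref{thm:main} provides the required graphs whenever $0<c<c_q$.

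The inequality $c_q>1$ says that $\gamma_q>\frac q{q+1}$, or equivalently that $q^2-1>2(1+t)^2$. This holds for every $q\ge4$, because
\[
q^2-1-2(1+t)^2=3q-5-4t=\big(\sqrt{2q-4}-\sqrt{q-1}\,\big)^2.
\]
Theorem~\ref{thm:existence} follows. As $q\to\infty$ we have $t/q\to1/\sqrt2$, and so
\[
c_q=\frac{(1+t)^2}{(q+1)(2t-q+2)}\longrightarrow\frac{1/2}{\sqrt2-1}=\frac{1+\sqrt2}2.
\]
Theorem~\ref{thm:asymptotic} follows.
\end{proof}

\subsection{Intuition for the construction}\label{ss:intuition}

Suppose that $G$ has $n$ vertices and is regular of the conjectured degree $\frac q{q+1}n$, and that some set $A$ of $\alpha n$ vertices is completely joined to the rest. Given a fractional $K_q$-decomposition, choose a clique with probability proportional to its weight, and let $k$ be the number of its vertices in $A$. Every vertex of $G$ is equally likely to be covered, and so is every edge. Hence
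\[
\mathbb E[k]=q\alpha
\qquad\text{and}\qquad
\mathbb E[k(q-k)]=\binom q2\frac{\alpha(1-\alpha)n^2}{e(G)}=(q^2-1)\alpha(1-\alpha),
\]
which together give $\operatorname{Var}(k)=\alpha(1-\alpha)$.

Now take $\alpha=\frac3{2q}$. An integer-valued random variable with mean $\frac32$ has variance at least $\frac14$. This forces $\alpha=\frac12$, that is, $q=3$. Thus the conjectured degree fails for the same reason at every $q\ge4$, and triangles escape only through a case of equality. Below we use the same fact, $(k-\frac32)^2\ge\frac14$, in the form $(k-1)(k-2)\ge0$, and we choose the size of $A$ optimally.

\section{The Cut Inequality and the Construction}\label{s:construction}

For a partition $(A,B)$ of the vertices of a graph, let $e(A,B)$ be the number of edges between $A$ and $B$.

\begin{lem}\label{lem:cut}
If a $d$-regular graph $G$ has a fractional $K_q$-decomposition, then every partition $(A,B)$ of $V(G)$ satisfies
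\begin{equation}\label{eq:cut}
\binom q2\, e(A,B)\le d\,\big(t^2|A|+|B|\big).
\end{equation}
\end{lem}

\begin{proof}
Consider a copy of $K_q$ with exactly $k$ vertices in $A$. Since $k$ is an integer, the number of its edges between $A$ and $B$ is
\[
k(q-k)\le k(q-k)+(k-1)(k-2)=(q-3)k+2.
\]
Multiply by the weight of the copy and sum over all copies. The left side sums to $e(A,B)$. The copies through any given vertex have total weight $d/(q-1)$, and all copies together have total weight $e(G)/\binom q2$. Therefore
\[
e(A,B)\le(q-3)\,\frac{d\,|A|}{q-1}+\frac{d\,(|A|+|B|)}{\binom q2}.
\]
Multiplying by $\binom q2$ gives~\eqref{eq:cut}, since $\frac{q(q-3)}2+1=t^2$.
\end{proof}

\subsection{One construction for every \texorpdfstring{$q$}{q}}

We now build a regular graph in which a complete cut just violates~\eqref{eq:cut}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We choose three multiples $a,b,d$ of $q(q-1)$. Let $a$ be large, let $b$ be the least multiple with $b\ge ta$, and let $d$ be the greatest multiple with
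\begin{equation}\label{eq:violate}
d\,(t^2a+b)<\binom q2\,ab.
\end{equation}
As $a\to\infty$ we have $b/a\to t$ and $d/a\to\binom q2/(1+t)$. By~\eqref{eq:range}, the second limit lies strictly between $t$ and $1+t$. Hence $a\le b<d<a+b$ for all large $a$.

Take disjoint sets $A$ and $B$ of sizes $a$ and $b$. Put a $(d-b)$-regular graph on $A$ and a $(d-a)$-regular graph on $B$. Powers of cycles will do, since each of these degrees is even, positive, and smaller than the size of its set. Add all edges between $A$ and $B$, and call the result $G$.

The graph $G$ is $d$-regular with $d\cdot\frac{a+b}2$ edges, so it is $K_q$-divisible. Since $e(A,B)=ab$, Lemma~\ref{lem:cut} and~\eqref{eq:violate} show that it has no fractional $K_q$-decomposition. Finally, $\delta(G)/v(G)=d/(a+b)\to\gamma_q$, so every sufficiently large choice of $a$ gives a graph as required.
\end{proof}

\begin{remark}\label{rem:compare}
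Each of the three constructions in~\cite[Lemmas 3.1, 4.1, and 4.2]{DHLP25} is a regular graph formed by joining several copies of a graph $H$ and possibly one smaller graph. If $A$ is one copy of $H$ and $B$ is everything else, then~\eqref{eq:violate} becomes exactly the condition found there. In the notation of that paper, where $b$ counts the copies of a $d$-regular graph $H$ on $v$ vertices, the three instances are
\begin{align*}
\text{general $q$:}&& \big(b-1+\tfrac dv\big)(t^2+b-1)<\tbinom q2(b-1)
 &\iff \frac dv<\frac{(b-1)(q-b)}{\binom q2-(q-b)},\\
q=5\text{:}&& 3(8+\alpha)<10(2+\alpha)&\iff \alpha>\frac47,\\
q=4\text{:}&& (2+d_1)(4+\alpha)<6(1+\alpha)&\iff d_1<\frac{4\alpha-2}{4+\alpha}.
\end{align*}
Returning to our notation, the identity $(a+b)(t^2a+b)=(1+t)^2ab+(ta-b)^2$ shows that~\eqref{eq:violate} always implies $d/(a+b)<\gamma_q$, and that $\gamma_q$ can be approached only if $b/a\to t$. So Theorem~\ref{thm:main} is at least as strong as each of the three lemmas. A join of equal parts forces $b/a$ to be an integer, so for $q\ge6$ the improvement is strict whenever $\binom{q-1}2$ is not a perfect square.
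\end{remark}

\subsection{The partite case}

\begin{proof}[Proof of Theorem~\ref{thm:partite}]
Fix $1<c<c_q$, and take $G,A,B,d$ from the preceding proof with $d\ge\big(1-\frac1{c(q+1)}\big)v(G)$. Following Montgomery~\cite{M17}, define $G'$ on $V(G)\times[q]$ by joining $(u,i)$ to $(v,j)$ whenever $uv\in E(G)$ and $i\ne j$. This is a balanced $q$-partite graph with classes of size $v(G)$, and each vertex has exactly $d$ neighbors in every class but its own. Thus $G'$ is partite-$K_q$-divisible and $(q-1)d$-regular, with $\hat\delta(G')=d$.

Passing from the cut $(A,B)$ of $G$ to the cut $(A\times[q],B\times[q])$ of $G'$ multiplies both sides of~\eqref{eq:cut} by $q(q-1)$. The inequality therefore still fails, and $G'$ has no fractional $K_q$-decomposition.
\end{proof}

\end{document}
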